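# Semi-monotone sets are regular cells: a proof without PL topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Gabrielov and Vorobjov proved that every nonempty semi-monotone set is a regular cell. We give a short proof that uses no theorem of piecewise linear topology and does not cut the set into pieces. An explicit formula shows that the set is an open cell. A two-case induction shows that its open links are open cells. A general criterion then gives regularity. The proof also applies to graphs of monotone maps, and to o-minimal structures over any real closed field.

## 1. Introduction

Fix an o-minimal structure on the real field. All sets and maps below are definable, and $\cong$ means "definably homeomorphic".

A *coordinate cone* in $\mathbb R^n$ is a product $C_1\times\dots\times C_n$ in which each $C_j$ is a point, an open half-line, or $\mathbb R$. A bounded open set is *semi-monotone* if it meets every coordinate cone in a connected, possibly empty, set. A set $X$ is a *regular $d$-cell* if
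$$(\overline X,X)\cong \mathbf B^d:=\big([-1,1]^d,\,(-1,1)^d\big).$$

**Theorem** (Basu–Gabrielov–Vorobjov [1, Theorem 2.2]). *Every nonempty semi-monotone set $U\subset\mathbb R^n$ is a regular $n$-cell.*

### Previous proofs

The proof in [1] cuts $U$ along a generic grid of small boxes, shows that the pieces are regular cells, and glues them together. It uses shellings and theorems on gluing and subtracting PL balls. For $n>5$ it uses the PL Schönflies theorem, and for $n\le5$ it uses a case analysis of acyclic complexes.

The simplest earlier proof I know is by the same authors [2, Theorem 13]. It covers graphs of monotone maps and avoids the more advanced PL machinery of [1]. It still cuts along coordinate hyperplanes, and it glues and subtracts the pieces by theorems on PL balls. The passage from definable balls to PL balls rests on the o-minimal Hauptvermutung (see [9]).

### What is new

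We check three properties of $U$:

1. $U\cong\mathbb R^n$.
2. Small spheres about a boundary point meet $U$ in a copy of $\mathbb R^{n-1}$.
3. The nonempty sections of $U$ by coordinate hyperplanes are regular cells.

The first follows from a formula, and the third is the induction hypothesis. For the second, look at the $n$ coordinate lines through the boundary point. If one of them misses $U$, project along it and use induction. If all of them meet $U$, then $U$ is locally the region above a Lipschitz graph.

The new ingredients are this dichotomy (Lemma 7) and the fact that the three properties imply regularity (Proposition 4). The proof needs no grid, shelling, gluing or subtraction of balls, Schönflies theorem, or Hauptvermutung, and it treats all dimensions alike. Its deepest input is the triangulation of definable functions, which [1] also uses. It quotes no result from [1] or [2].

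The other lemmas are versions of known facts, and are proved in full. Invariance of links goes back to Coste and Kurdyka [6], and triangulating a function at a generic parameter follows Coste [5]. Lemma 3 uses Connelly's collar construction [3] and is analogous to Shiota's uniqueness of compactifications of Nash manifolds [8]. Lemma 5, and the description of $U$ as a band, appear in [1, §1].

## 2. Conventions and standard facts

Write $|x|=\max_j|x_j|$. A *pair* $(K,X)$ consists of sets $X\subset K$, and is *compact* if $K$ is compact. To intersect or multiply a pair by a set, do so in both entries.

A pair is a *$d$-manifold* if it is locally definably homeomorphic to $\mathbf B^d$. The points of $K\setminus X$ are its *boundary points*. Near such a point the pair looks like the half-space pair $\mathbf H^d=(\{x_d\ge0\},\{x_d>0\})$ in $\mathbb R^d$.

We use the monotonicity theorem, path connectedness of connected definable sets, and definable partitions of unity [7]. We also use the following standard facts, in which $(K,X)$ is a compact pair and $f:K\to\mathbb R$ is continuous.

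**(H) Hardt triviality** [7, Ch. 9]. There is a finite set $E\subset\mathbb R$ with the following property. For every open interval $I$ missing $E$ and every $c\in I$,
$$(K,X)\cap f^{-1}(I)\cong\big((K,X)\cap f^{-1}(c)\big)\times I,$$
by a homeomorphism under which $f$ becomes the projection to $I$.

**(T) Triangulation of functions** [4, Theorem 4.5]; see also [9, Theorem 2.2]. There are a finite simplicial complex $L$, a union $\Lambda$ of its open simplices, and a homeomorphism $h:(L,\Lambda)\to(K,X)$ such that $f\circ h$ is affine on each simplex. This holds in o-minimal structures over any real closed field.

**(P) Small parameters** [4, Ch. 5], [7, Ch. 6, §2]. The germs at $0^+$ of definable functions form an o-minimal elementary extension of our structure. Let $\tau$ be the germ of the identity. Every set definable in the extension is the member at $t=\tau$ of a definable family. A first-order statement holds at $\tau$ exactly when it holds for all small $t>0$. Also, if a bounded map $h(z,t)$ on $L\times(0,\delta]$ is continuous in $z$ for each $t$, then it is continuous after shrinking $\delta$.

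## 3. Links

Let $(K,X)$ be a compact pair and let $y\in K\setminus X$. A *radius at $y$* is a continuous function $r:K\to[0,\infty)$ that vanishes exactly at $y$.

In this section $r$ is a radius at $y$, and $m:K\to[0,\infty)$ is a continuous function with $m(y)=0$.

**Lemma 1.** *For all small $\delta>0$ there are a compact pair $(L,\Lambda)$ and a homeomorphism*
$$h:(L,\Lambda)\times(0,\delta]\to(K,X)\cap\{0<r\le\delta\},\qquad r(h(z,t))=t,$$
*such that each function $t\mapsto m(h(z,t))$ is identically zero or strictly increasing.*

*Proof.* Apply (T), over the field of germs, to $m$ on the level set $\{r=\tau\}$. Realize the resulting complex $L$ inside a standard simplex. By (P), for $0<t\le\delta$ we obtain homeomorphisms
$$h(\cdot,t):(L,\Lambda)\to(K,X)\cap\{r=t\}$$
such that $m(h(\cdot,t))$ is affine on each simplex and $h$ is continuous. The bijection $h$ is a homeomorphism, because it maps each compact set $L\times[t,\delta]$ homeomorphically onto $\{t\le r\le\delta\}$.

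For each vertex $v$, the function $m(h(v,t))$ is nonnegative and tends to $m(y)=0$ as $t\to0$. By the monotonicity theorem, after shrinking $\delta$, each of these finitely many functions is zero or strictly increasing. For any $z\in L$, the function $m(h(z,t))$ is a convex combination of them, with coefficients independent of $t$. ∎

**Lemma 2.** *Fix $\delta$ and $(L,\Lambda)$ as in Lemma 1. The following hold for all small $\varepsilon>0$.*

*(a) If $m$ is also a radius at $y$, there is a homeomorphism*
$$(K,X)\cap\{m\ge\varepsilon\}\to(K,X)\cap\{r\ge\varepsilon\}$$
*that carries $\{m=\varepsilon\}$ onto $\{r=\varepsilon\}$.*

*(b) If $m>0$ on $X$, then $X\cap\{r<\delta,\ m=\varepsilon\}\cong\Lambda$.*

*Proof.* Use $(z,t)$ as coordinates by means of $h$, and put $\mu(z)=m(z,\delta)$. The segment $\{z\}\times(0,\delta)$ meets $\{m=\varepsilon\}$ exactly when $\mu(z)>\varepsilon$. It then does so at a single point $(z,\theta(z))$. The function $\theta$ is continuous, since $m$ is continuous and strictly increasing along these segments.

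(a) Take $\varepsilon<\delta$ so small that $m>\varepsilon$ on the compact set $\{r\ge\delta\}$. Then $\theta$ is defined on all of $L$. Stretch each $\{z\}\times[\theta(z),\delta]$ affinely onto $\{z\}\times[\varepsilon,\delta]$, and fix $\{r\ge\delta\}$.

(b) The set in question is the graph of $\theta$ over $\Lambda\cap\{\mu>\varepsilon\}$. By (H), the function $\mu$ on $(L,\Lambda)$ is trivial over $(0,3\varepsilon)$. Stretching $(\varepsilon,2\varepsilon]$ onto $(0,2\varepsilon]$, and fixing $\{\mu\ge2\varepsilon\}$, gives
$$\Lambda\cap\{\mu>\varepsilon\}\cong\Lambda\cap\{\mu>0\}=\Lambda.\qquad∎$$

We call $(L,\Lambda)\cong(K,X)\cap\{r=\varepsilon\}$ the *link* at $y$, and $\Lambda$ the *open link*. By (a), the link does not depend on the radius. Radii can be restricted to compact neighbourhoods and transported by homeomorphisms, so the link depends only on the local homeomorphism type of the pair. The link of $\mathbf H^d$ at the origin is a hemisphere. Hence:

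$$\text{the link at a boundary point of a $d$-manifold is }\mathbf B^{d-1}.\tag{1}$$

## 4. A criterion for regularity

**Lemma 3.** *If $(K,X)$ is a compact $d$-manifold and $X\cong\mathbb R^d$, then $(K,X)\cong\mathbf B^d$.*

*Proof.* We may assume $d\ge1$. Let $F=K\setminus X$, and attach an outer collar along $F=F\times\{0\}$:
$$K^+=K\cup(F\times[-1,0]),\qquad X^+=K\cup(F\times(-1,0]).$$

We first show, following Connelly, that $(K,X)\cong(K^+,X^+)$. Cover the compact set $F$ by finitely many open subsets of $K$ of the form $W_i\times[0,2)$, each meeting $F$ in $W_i=W_i\times\{0\}$. Each extends to an open subset $W_i\times[-1,2)$ of $K^+$. Choose a partition of unity $\lambda_1,\dots,\lambda_k$ on $F$, with $\lambda_i$ compactly supported in $W_i$. Put
$$s_i=\lambda_1+\dots+\lambda_i,\qquad K_i=K\cup\{(w,t):w\in F,\ -s_i(w)\le t\le0\}.$$
In the $i$th chart, stretch each $\{w\}\times[-s_{i-1}(w),1]$ affinely onto $\{w\}\times[-s_i(w),1]$. This moves no point outside the compact set $\operatorname{supp}\lambda_i\times[-1,1]$, so it extends by the identity to a homeomorphism $K_{i-1}\to K_i$. The composite maps $K_0=K$ onto $K_k=K^+$ and $F$ onto $F\times\{-1\}$, as required.

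Now define $r$ on $X^+$ by $r=1$ on $K$ and $r(w,t)=1+t$ on the collar. For $0<\varepsilon<1$ the set $\{r\ge\varepsilon\}$ is compact, and rescaling the collar gives
$$(\{r\ge\varepsilon\},\{r>\varepsilon\})\cong(K^+,X^+)\cong(K,X).$$
Identify $X^+$ with $\mathbb R^d=S^d\setminus\{\infty\}$. Both $r$ and $m(x)=1/(1+|x|)$ extend to radii at $\infty$ on $S^d$. By Lemma 2(a), for small $\varepsilon$ the displayed pair is homeomorphic to $(\{m\ge\varepsilon\},\{m>\varepsilon\})$. This is a closed cube with its interior. ∎

**Proposition 4.** *Let $X\subset\mathbb R^N$ be bounded and open in its closure $K$, and let $d\ge1$. Suppose that:*

1. *$X\cong\mathbb R^d$;*
2. *the open link at every point of $K\setminus X$ is homeomorphic to $\mathbb R^{d-1}$;*
3. *for each $j$ and all but finitely many $c$, the section $X\cap\{x_j=c\}$ is empty or a regular $(d-1)$-cell.*

*Then $X$ is a regular $d$-cell.*

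*Proof.* By Lemma 3 it suffices to show that $(K,X)$ is a $d$-manifold. This is clear at points of $X$. Fix $y\in K\setminus X$, with link $(L,\Lambda)$.

*Step 1: $(K,X)$ is a manifold outside a finite set.* Apply (H) to the function $x_j$, and enlarge the resulting finite set $E_j$ to contain the exceptions in hypothesis 3. Over an open interval $I$ missing $E_j$, the pair is a product $(K_c,X_c)\times I$, where $(K_c,X_c)=(K,X)\cap\{x_j=c\}$. Since $X$ is dense in $K$, the set $X_c$ is dense in $K_c$. So this product is empty or homeomorphic to $\mathbf B^{d-1}\times I$. Thus $(K,X)$ is a $d$-manifold outside $E_1\times\dots\times E_N$.

*Step 2: the link is a $(d-1)$-manifold.* This is clear at points of $\Lambda$, which is open in $L$ and homeomorphic to $\mathbb R^{d-1}$. Let $z\in L\setminus\Lambda$. By Step 1 and Lemma 1, the product $(L,\Lambda)\times(0,\delta)$ is a $d$-manifold for small $\delta$. By (1), its link at a point $(z,t)$ is $\mathbf B^{d-1}$. Compute that link with the radius $\max(|z'-z|,|t'-t|)$. It contains, as an open subset,
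$$\{z'\in L:|z'-z|<\varepsilon\}\times\{t+\varepsilon\}.$$
So a neighbourhood of $z$ in $(L,\Lambda)$ is homeomorphic to an open part of $\mathbf B^{d-1}$.

*Step 3: $(K,X)$ is a manifold at $y$.* By Step 2, hypothesis 2 and Lemma 3, we may identify $(L,\Lambda)$ with $\mathbf B^{d-1}$. In the coordinates of Lemma 1, send $(z,t)$ to $(tz,t)$ and $y$ to $0$. This identifies $(K,X)$ near $y$ with the pair $(\{(u,t):t\ge|u|\},\{(u,t):t>|u|\})$ near $0$. The shear $(u,t)\mapsto(u,t-|u|)$ turns this pair into $\mathbf H^d$. ∎

## 5. Proof of the theorem

In this section $\pi:\mathbb R^n\to\mathbb R^{n-1}$ forgets the last coordinate.

**Lemma 5.** *The property of meeting every coordinate cone in a connected set is preserved by sections $\{x_j=c\}$, by coordinate projections, and by intersection with open boxes. Hence so is semi-monotonicity.*

*Proof.* Let $U$ have the property. For sections the claim is immediate. For projections, use $\pi(U)\cap C=\pi(U\cap(C\times\mathbb R))$.

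For boxes it suffices to treat one slab $S=\{a<x_j<b\}$. Given a cone $C$, drop its condition on $x_j$ to get a cone $C'$, and put $W=U\cap C'$. Then $U\cap S\cap C=W\cap\{x_j\in I\}$ for a convex set $I\subset\mathbb R$. The set $W$ and all its levels $W\cap\{x_j=c\}$ are connected, hence path connected.

Let $p,q\in W\cap\{x_j\in I\}$. A path from $p$ to $q$ in $W$ has a subpath that runs from level $p_j$ to level $q_j$ and stays between them. Join its ends to $p$ and $q$ inside those two levels. The resulting path lies in $W\cap\{x_j\in I\}$. ∎

**Lemma 6.** *If $U\subset\mathbb R^n$ is nonempty and semi-monotone, there is a homeomorphism $U\to\pi(U)\times\mathbb R$ of the form $(\pi,\phi)$. Consequently $U\cong\mathbb R^n$.*

*Proof.* The fibre of $U$ over $u\in\pi(U)$ is a bounded open interval $(f(u),g(u))$. The functions $f$ and $g$ need not be continuous, so we use distances to the sets
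$$A_-=\{(u,t):u\in\pi(U),\ t\le f(u)\},\qquad A_+=\{(u,t):u\in\pi(U),\ t\ge g(u)\}.$$
Both sets miss the open set $U$. Hence
$$\phi(x)=x_n-\frac1{\operatorname{dist}(x,A_-)}+\frac1{\operatorname{dist}(x,A_+)}$$
is continuous on $U$. Downward translations map $A_-$ into itself, so $\operatorname{dist}(x,A_-)$ is nondecreasing in $x_n$. Likewise $\operatorname{dist}(x,A_+)$ is nonincreasing in $x_n$. Therefore $\phi$ increases strictly from $-\infty$ to $+\infty$ along each fibre. So $(\pi,\phi)$ is a continuous bijection, and strict monotonicity makes its inverse continuous.

The last assertion follows by induction on $n$, since $\pi(U)$ is semi-monotone. ∎

**Lemma 7.** *If $U\subset\mathbb R^n$ is semi-monotone, the open link $\Lambda$ of $(\overline U,U)$ at any point $y\in\overline U\setminus U$ is homeomorphic to $\mathbb R^{n-1}$.*

*Proof.* We use induction on $n$. For $n=1$, the set $U$ is an interval and $\Lambda$ is a point. Let $n\ge2$, and translate so that $y=0$.

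*Case 1: some coordinate axis misses $U$.* We may assume it is the last one. Then $m(x)=|\pi(x)|$ is positive on $U$. Apply Lemma 2(b) with $r(x)=|x|$, and put
$$V=U\cap(-\delta,\delta)^n,\qquad P=\pi(V).$$
Both sets are semi-monotone by Lemma 5, and $0\in\overline P\setminus P$. For small $\varepsilon$,
$$\Lambda\;\cong\;V\cap\{|\pi(x)|=\varepsilon\}\;\cong\;\big(P\cap\{|u|=\varepsilon\}\big)\times\mathbb R\;\cong\;\mathbb R^{n-2}\times\mathbb R.$$
The three steps are Lemma 2(b), Lemma 6 for $V$, and the induction hypothesis for $P$.

*Case 2: every coordinate axis meets $U$.* After reflecting coordinates, we have $a_je_j\in U$ with $a_j>0$ for every $j$, where $e_j$ is the $j$th basis vector. Choose $Q=(-\delta,\delta)^n$ so small that $2\delta\le a_j$ and $Q+a_je_j\subset U$ for all $j$.

If $p\in U\cap Q$, the segment from $p$ to $p+a_je_j$ lies in $U$, because $U$ meets coordinate lines in intervals. Raising one coordinate at a time, we see that $U$ contains every $x\in Q$ with $x_j\ge p_j$ for all $j$. Since $U$ is open, a point $x\in Q$ therefore lies in $U$ exactly when some $p\in U\cap Q$ has $p_j<x_j$ for all $j$. In other words,
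$$U\cap Q=\{x\in Q:\psi(x)>0\},\qquad\text{where}\quad\psi(x)=\sup_{p\in U\cap Q}\ \min_j\,(x_j-p_j).$$
The function $\psi$ is $1$-Lipschitz on $\mathbb R^n$ and satisfies $\psi(x+(s,\dots,s))=\psi(x)+s$. Hence
$$x\mapsto(x_1-x_n,\ \dots,\ x_{n-1}-x_n,\ \psi(x))$$
is a homeomorphism of $\mathbb R^n$. Near $0$ it carries $(\overline U,U)$ to $\mathbf H^n$. By (1), $\Lambda\cong\mathbb R^{n-1}$. ∎

**Proof of the Theorem.** We use induction on $n$. For $n=1$ the set $U$ is a bounded open interval. For $n\ge2$, apply Proposition 4 with $X=U$ and $d=n$. Hypothesis 1 is Lemma 6, and hypothesis 2 is Lemma 7. Hypothesis 3 follows from Lemma 5 and the induction hypothesis. ∎

## 6. Two extensions

Nothing above depends on this section.

### Graphs of monotone maps

A monotone map in the sense of [2] is a particular kind of bounded continuous map $U\to\mathbb R^k$ on a nonempty semi-monotone set $U\subset\mathbb R^n$. We need only one further property [2, Corollary 7]. The intersection of its graph with $\{x_j<c\}$, $\{x_j=c\}$ or $\{x_j>c\}$, for $1\le j\le n+k$, is empty or again the graph of a monotone map, over some coordinate subspace. In particular, the graph meets every coordinate cone in a connected set.

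**Corollary 8** ([2, Theorem 13]). *The graph $X$ of a monotone map on $U\subset\mathbb R^n$ is a regular $n$-cell.*

*Proof.* We use induction on $n$, the case $n=0$ being a point, and apply Proposition 4. The graph is open in its closure, and $X\cong U\cong\mathbb R^n$. By (H), all but finitely many sections $X\cap\{x_j=c\}$ are empty or of dimension $n-1$. So hypothesis 3 holds by induction.

Let $\rho$ be the projection to $\mathbb R^n$, and let $y\in\overline X\setminus X$. Continuity of the map gives $\rho(y)\notin U$. Apply Lemma 2(b) with $r(x)=|x-y|$ and $m(x)=|\rho(x)-\rho(y)|$. It identifies the open link at $y$ with the open link of
$$P=\rho\big(X\cap\{|x-y|<\delta\}\big)$$
at $\rho(y)$. The set $P$ is open and bounded, hence semi-monotone by Lemma 5. Lemma 7 now gives hypothesis 2. ∎

### Real closed fields

In [1, §3] the theorem is transferred to *semialgebraic* sets over an arbitrary real closed field. The authors remark that their proof probably cannot be repeated directly over a non-archimedean field. The present proof can.

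**Corollary 9.** *The Theorem holds in every o-minimal expansion of a real closed field, with "connected" read as "definably connected".*

*Proof.* Read "compact" as "closed and bounded". The facts in §2 hold in this generality. So do the extreme and intermediate value theorems, and the fact that a continuous definable bijection from a closed bounded set is a homeomorphism [7]. The only step that needs a different justification is the choice of *finitely many* charts $W_i\times[0,2)$ in Lemma 3.

Triangulate $(K,X)$. The open stars of the vertices in $F$ cover $F$. A homothety about such a vertex preserves the pair and shrinks the open star into a chart. So each of these stars is homeomorphic to a bounded open part $O$ of $\mathbf H^d$. Let $W=\{w:(w,0)\in O\}$, and let $\eta(w)>0$ be the distance from $(w,0)$ to the complement of $O$ in the closed half-space. The map $(w,t)\mapsto(w,t\eta(w)/2)$ on $W\times[0,2)$ is a chart of the required kind. These finitely many charts cover $F$. ∎
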